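\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{examples}[lemma]{Examples}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title{Non-periodicity of automorphism towers of nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finitely generated torsion-free nilpotent group. A long-standing problem of G.~Baumslag (Problem 4.9 of the Kourovka Notebook) asks whether the groups $\Aut(G)$, $\Aut(\Aut(G)),\dots$ fall into finitely many isomorphism classes. We show that the answer is negative. We give a sufficient condition on a centreless group for the terms of its automorphism tower to be pairwise non-isomorphic. The condition holds for $\Aut(G)$ when $G$ is free nilpotent of rank $n\geq 2$ and class $n+1$, and also for an explicit group $G$ of class $2$. Thus there are counterexamples of every nilpotency class $c\geq 2$.
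\end{abstract}
\maketitle

\section{Preliminaries}\label{prelims}
Throughout, groups act on the left and $[a,b]=aba^{-1}b^{-1}$. We write $Z(X)$ for the centre of a group $X$, $\gamma_j(X)$ for the terms of its lower central series, and $X^2$ for the subgroup generated by its squares. The centralizer of a subgroup $N$ is denoted by $Z_X(N)$. When a group $P$ acts on $X$, the elements $\rho(x)x^{-1}$, with $\rho\in P$ and $x\in X$, generate a normal subgroup $[X,P]$ of $X$. Two characteristic subgroups of $X$ will be needed:
\begin{itemize}
\item the \emph{Fitting subgroup} $\Fit(X)$, generated by the nilpotent normal subgroups of $X$;
\item the subgroup $P(X)$ generated by the elements of finite odd order.
\end{itemize}
By Fitting's theorem each finite subset of $\Fit(X)$ lies in a nilpotent normal subgroup of $X$. In particular $\Fit(X)$ is locally nilpotent.

The group $\Aut(X)$ is the codomain of the generic split extension with kernel $X$ \cite{BJK}. When $Z(X)=1$ we identify $X$ with the normal subgroup of inner automorphisms, so that $\alpha x\alpha^{-1}=\alpha(x)$. The generic split extension is \emph{faithful}, which here means that
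\begin{equation}\label{faithful}
Z_{\Aut(X)}(X)=1.
\end{equation}
Hence $\Aut(X)$ is centreless too, and one obtains the \emph{automorphism tower}
\[
X=X_0\trianglelefteq X_1\trianglelefteq X_2\trianglelefteq\cdots,\qquad X_{k+1}=\Aut(X_k).
\]
Wielandt \cite{Wielandt} proved that it becomes constant when $X$ is finite. We are concerned with the following question of Baumslag, which is Problem 4.9 in \cite{Kourovka} and Problem (N4) in \cite{BMS}.
\begin{quote}
\emph{If $G$ is a finitely generated torsion-free nilpotent group, are there only finitely many isomorphism classes among $\Aut(G)$, $\Aut(\Aut(G)),\dots$?}
\end{quote}

We shall not compute any tower. Lemma \ref{lemma:largest} below resembles the method by which Gran and Gray \cite{GG} construct generic split extensions of internal groupoids. In a faithful split extension they take the largest subobject of the codomain satisfying given commutator conditions with the kernel. The Jacobi identity and faithfulness then force a commutator condition on that subobject itself. Applied at each stage of a tower, our lemma will let us follow two subgroups all the way up, and their relative position will distinguish the stages.

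The following known results will be used.
\begin{itemize}
\item[(F1)] (Three subgroups lemma.) If two of the subgroups $[[H,K],L]$, $[[K,L],H]$ and $[[L,H],K]$ are trivial, then so is the third.

\item[(F2)] If $N$ is a finitely generated nilpotent group, then $\Aut(N)$ is finitely generated and embeds in some $\GL_m(\Z)$ \cite{AB}. A locally nilpotent subgroup of $\GL_m(\Z)$ is soluble by a theorem of Zassenhaus, and therefore polycyclic by a theorem of Mal'cev (see \cite{Segal, Wehrfritz}). Thus every locally nilpotent subgroup of $\Aut(N)$ is finitely generated.

\item[(F3)] Every subgroup $H$ of such a group $N$ is finitely generated, and an element outside $H$ remains outside the image of $H$ in some finite quotient of $N$. If $N$ is torsion-free, then so is $N/Z(N)$, and $a^2=b^2$ implies $a=b$ in both groups (see \cite{Segal}).

\item[(F4)] If $Q$ is a finite $2$-group, then the kernel of $\Aut(Q)\to\Aut(Q/Q^2)$ is a $2$-group. Moreover $[[Q,R],R]=[Q,R]$ for each group $R$ of odd order acting on $Q$ (see \cite{Isaacs}).

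\item[(F5)] Let $G$ be free nilpotent of rank $n\geq2$ and class $c$. Put $V=G/\gamma_2(G)$, and let $L=\bigoplus_j L_j$ be the free Lie ring on $V$. Then $Z(G)=\gamma_c(G)\cong L_c$, and $\Aut(G)\to\GL(V)$ is surjective. Let $A_j$ be the kernel of $\Aut(G)\to\Aut(G/\gamma_{j+1}(G))$, and let $\Der_j=\Hom(V,L_{j+1})$ be the group of derivations of $L$ of degree $j$. Then $[A_i,A_j]\leq A_{i+j}$ and $A_c=1$. There are equivariant isomorphisms $A_j/A_{j+1}\cong\Der_j$, for $1\leq j<c$, under which commutators correspond to Lie brackets (see \cite{Andreadakis, Darne}).

\item[(F6)] Let $\lambda$ be a partition of $j$ with at most $n$ parts. The multiplicity in $L_j\otimes\Q$ of the irreducible $\GL_n(\Q)$-module indexed by $\lambda$ is the number of standard tableaux of shape $\lambda$ whose major index is congruent to $1$ modulo $j$ (\cite{KW}; see also Chapter 8 of \cite{Reutenauer}).

\item[(F7)] Rational representations of $\SL_n(\Q)$ are completely reducible. The squares of the elementary matrices of $\SL_n(\Z)$ generate a Zariski dense subgroup, so a vector or subspace invariant under them is invariant under $\SL_n(\Q)$. Every proper normal subgroup of $\SL_n(\Q)$ is central.
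\end{itemize}

\section{Cyclic normal subgroups and automorphism towers}

Let us call a subgroup $T$ of a group $X$ an \emph{axis} if it is infinite cyclic, normal, and contains every infinite cyclic normal subgroup of $X$. An axis is unique when it exists. It is therefore characteristic, and it lies in $\Fit(X)$.

We shall see that the generator of an axis acquires a new square root at each step of the tower, and that the elements of odd order in $X$ provide a fixed scale against which this growth can be measured. The lemmas below lead to the general criterion, Theorem \ref{thm:criterion}. The answer to Baumslag's question is then given in Theorem \ref{thm:main} and Corollary \ref{cor:main}. A \emph{derivation} from $X$ to an abelian normal subgroup is a map $d$ such that $d(xy)=d(x)\,xd(y)x^{-1}$.

\begin{lemma}\label{lemma:largest}
Let $X$ be a centreless group and $N$ a characteristic subgroup of $X$. There is a largest subgroup $\tilde N$ of $\Aut(X)$ such that
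\[
[\tilde N,X]\leq N\qquad\text{and}\qquad[\tilde N,N]=1.
\]
It is abelian and normal in $\Aut(X)$. Setting $d_\alpha(x)=[\alpha,x]$ defines an isomorphism $\alpha\mapsto d_\alpha$ from $\tilde N$ onto the group of derivations $X\to Z(N)$ that are trivial on $N$.
\end{lemma}
\begin{proof}
The required subgroup is the kernel of $\Aut(X)\to\Aut(N)\times\Aut(X/N)$. Since $[[\tilde N,X],\tilde N]\leq[N,\tilde N]=1$, (F1) gives $[[\tilde N,\tilde N],X]=1$, and so $[\tilde N,\tilde N]=1$ by \eqref{faithful}. Since $[[X,N],\tilde N]=1=[[N,\tilde N],X]$, (F1) also gives $[\tilde N,X]\leq Z(N)$.

From $\alpha(x)=d_\alpha(x)x$ we see that $d_\alpha$ is a derivation which is trivial on $N$ and determines $\alpha$, and that $d_{\alpha\beta}=d_\alpha d_\beta$. Conversely, if $d\colon X\to Z(N)$ is a derivation trivial on $N$, then $x\mapsto d(x)x$ is an endomorphism inducing the identity on $N$ and on $X/N$. It is therefore an automorphism, and it belongs to $\tilde N$.
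\end{proof}

The next lemma is due to Wielandt \cite{Wielandt}. We include its short proof.

\begin{lemma}\label{lemma:wielandt}
If $X$ is a centreless group, then $Z_{X_k}(X)=1$ for all $k$.
\end{lemma}
\begin{proof}
We use induction on $k$, for all centreless groups at once. The cases $k\leq1$ are clear. Let $k\geq2$ and $C=Z_{X_k}(X)$. The group $X_1$ normalizes $C$ and is contained in the normal subgroup $X_{k-1}$ of $X_k$. Hence $[C,X_1]\leq C\cap X_{k-1}=1$. The inductive hypothesis for $X_1$ now gives $C=1$.
\end{proof}

\begin{lemma}\label{lemma:axis}
Let $X$ be a centreless group with an axis $T=\langle z\rangle$. Then $\Aut(X)$ has an axis, generated by an element $w\notin X$ such that $w^2=z$.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma:largest}, $\tilde T$ is a torsion-free abelian normal subgroup of $\Aut(X)$, and it contains $T$. Hence
\[
T^+=\{\alpha\in\tilde T\mid\alpha^2\in T\}
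\]
is a normal subgroup of $\Aut(X)$, and squaring embeds it in $T$. Define $\varepsilon\colon X\to\{\pm1\}$ by $xzx^{-1}=z^{\varepsilon(x)}$, so that $d_z(x)=z^{1-\varepsilon(x)}$. The map
\begin{equation}\label{root}
x\mapsto z^{(1-\varepsilon(x))/2}
\end{equation}
is also a derivation trivial on $T$. The corresponding element $w$ of $\tilde T$ satisfies $w^2=z$, and therefore $T^+=\langle w\rangle$. If $w$ were in $X$, then $T^+$ would be an infinite cyclic normal subgroup of $X$ strictly containing $T$. Thus $w\notin X$.

Now let $\langle y\rangle$ be any infinite cyclic normal subgroup of $\Aut(X)$. By \eqref{faithful} some $x\in X$ inverts $y$, so $y^2=[y,x]\in X$. As $T$ is the axis of $X$, it follows that
\[
[\langle y\rangle,X]=\langle y^2\rangle\leq T.
\]
Moreover $y$ acts on $T$ by $\pm1$ and fixes $y^2\neq 1$, so it centralizes $T$. The maximality of $\tilde T$ gives $y\in\tilde T$, and hence $y\in T^+$.
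\end{proof}

\begin{lemma}\label{lemma:fitting}
Let $X$ be a finitely generated centreless group whose Fitting subgroup is finitely generated. Then each $F_k=\Fit(X_k)$ is a finitely generated nilpotent group, and
\[
[F_{k+1},X_k]\leq F_k\leq F_{k+1}.
\]
\end{lemma}
\begin{proof}
Suppose that $F_k$ is finitely generated, and hence nilpotent. Being characteristic in $X_k$, it is normal in $X_{k+1}$, so $F_k\leq F_{k+1}$. Each element of $F_{k+1}\cap X_k$ lies in a nilpotent normal subgroup of $X_k$. Therefore $[F_{k+1},X_k]\leq F_{k+1}\cap X_k=F_k$.

It follows that the centralizer $K$ of $F_k$ in $F_{k+1}$ is contained in the subgroup $\tilde F_k$ of Lemma \ref{lemma:largest}. Sending $\alpha\in K$ to the restriction of $d_\alpha$ to $X$ is a homomorphism, and it is injective by Lemma \ref{lemma:wielandt}. This restriction is determined by its values on a finite generating set of $X$. Hence $K$ embeds in a finite power of the finitely generated abelian group $Z(F_k)$, and so it is finitely generated. The quotient $F_{k+1}/K$ is a locally nilpotent subgroup of $\Aut(F_k)$, which is finitely generated by (F2). Thus $F_{k+1}$ is finitely generated, and the result follows by induction.
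\end{proof}

We can now define the invariant that will separate the terms of a tower. Let $X$ be a group with an axis $\langle z\rangle$, such that $F=\Fit(X)$ is finitely generated. A \emph{test quotient} of $F$ is a finite $2$-group $Q=F/K$, where $K$ is characteristic in $F$ and $K\leq F^2$. The group $X$ acts on each test quotient. Since $F$ has finitely many subgroups of each finite index, every homomorphism from $F$ to a finite $2$-group factors through a test quotient.

A subgroup $P$ of $X$ will be called \emph{admissible} if it is subnormal and generated by elements of finite odd order. For such a subgroup we put
\[
o_X(P)=\sup_Q\ \bigl(\text{order of the image of $z$ in }Q/[Q,P]\bigr)\ \in\{1,2,4,\dots,\infty\},
\]
where $Q$ runs through the test quotients of $F$. The set
\[
S(X)=\{o_X(P)\mid P\text{ is admissible in }X\}
\]
depends only on the isomorphism class of $X$.

\begin{lemma}\label{lemma:finite}
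Let $X$ be a group with an axis, whose Fitting subgroup $F$ is finitely generated. Then $S(X)$ is a finite set.
\end{lemma}
\begin{proof}
As $\Aut(F/F^2)$ is finite, it suffices to show that $o_X(P)=o_X(P')$ whenever $P$ and $P'$ are admissible and have the same image in $\Aut(F/F^2)$.

Let $Q$ be a test quotient, and denote images in $\Aut(Q)$ by a bar. Let $N$ be the kernel of the action of $\overline X$ on $Q/Q^2=F/F^2$. Then $\overline PN=\overline{P'}N$, and $N$ is a $2$-group by (F4). So $\overline P$ is a subnormal subgroup of $2$-power index in $\overline PN$. Descending along a subnormal series, whose factors are all $2$-groups, we see that $\overline P$ contains every element of odd order in $\overline PN$. Hence $\overline{P'}\leq\overline P$, and by symmetry $\overline{P'}=\overline P$. Thus $[Q,P]=[Q,P']$ for every $Q$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $X$ be a finitely generated centreless group whose Fitting subgroup is finitely generated. Suppose that $X$ has an axis $T$ and that
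\begin{equation}\label{meet}
T\cap[\Fit(X),P(X)]\neq1.
\end{equation}
Then the groups $X_0,X_1,X_2,\dots$ are pairwise non-isomorphic.
\end{theorem}
\begin{proof}
By Lemma \ref{lemma:axis} each $X_k$ has an axis $\langle z_k\rangle$, with $z_{k+1}^2=z_k$ and $z_1\notin X$. By Lemma \ref{lemma:fitting} each $F_k=\Fit(X_k)$ is finitely generated and nilpotent. The sets $S(X_k)$ are therefore defined. The subgroup $P=P(X)$ is admissible in every $X_k$, and we claim that
\begin{equation}\label{growth}
2^k\leq o_{X_k}(P)<\infty\qquad\text{for all }k\geq1.
\end{equation}
By \eqref{meet} a positive power of $z_k$ lies in $[F_0,P]\leq[F_k,P]$, which proves the second inequality.

For the first, note that $z_1\in F_k\setminus F_0$. By (F3) the image of $z_1$ lies outside the image of $F_0$ in some finite quotient of $F_k$. This quotient and each of its subgroups are the direct products of their Sylow subgroups. The component of odd order of the image of $z_1$ is a power of the image of $z_1^2=z_0\in F_0$. So $z_1$ is still separated from $F_0$ after projecting onto the Sylow $2$-subgroup. Consequently there is a test quotient $Q$ of $F_k$ in which the image of $z_1$ is not in the image $Q_0$ of $F_0$.

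Let $R$ be a cyclic subgroup of $X$ of odd order. We have $[F_{j+1},R]\leq F_j$ for all $j$, by Lemma \ref{lemma:fitting}. Together with (F4) this gives
\[
[Q,R]=[\cdots[[Q,\underbrace{R],R],\dots,R}_{k}]\leq Q_0.
\]
These subgroups $R$ generate $P$, so $[Q,P]$ is the product of the normal subgroups $[Q,R]$, and $[Q,P]\leq Q_0$. Hence $z_k^{2^{k-1}}=z_1$ has non-trivial image in the $2$-group $Q/[Q,P]$. This proves \eqref{growth}.

If $X_i\cong X_j$ for some $i<j$, then $X_{i+t}\cong X_{j+t}$ for all $t\geq 0$, and the tower contains only finitely many isomorphism classes. By Lemma \ref{lemma:finite} the union of the sets $S(X_k)$ is then finite, contradicting \eqref{growth}.
\end{proof}

To apply the theorem we must recognize axes in automorphism groups of nilpotent groups. Suppose that $Z(G)\leq[G,G]$. Then each $f$ in
\[
M=\Hom(G,Z(G))
\]
is trivial on $Z(G)$, so that $g\mapsto f(g)g$ is an automorphism of $G$. This identifies $M$ with an abelian normal subgroup of $\Aut(G)$, on which $\alpha\in\Aut(G)$ acts by $f\mapsto\alpha f\alpha^{-1}$. We shall write $M$ additively in computations.

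\begin{proposition}\label{prop:nilpotent}
Let $G$ be a finitely generated torsion-free nilpotent group with $Z(G)\leq[G,G]$, and let $X=\Aut(G)$. Suppose that $M$ has a largest $X$-invariant cyclic subgroup $T$, and that $X$ acts non-trivially on $T$. Then $X$ is centreless, $T$ is its axis, and both $X$ and $\Fit(X)$ are finitely generated.
\end{proposition}
\begin{proof}
The last assertion follows from (F2). The group $T$ is infinite because $M$ is torsion-free. Let $y\in X$ either be central or generate an infinite cyclic normal subgroup. In both cases $y$ commutes with all squares in $X$, and in particular with conjugation by $g^2$, for each $g\in G$. Thus $y(g)^2$ and $g^2$ agree in $G/Z(G)$, and by (F3) so do $y(g)$ and $g$. This means that $y\in M$, and hence $y\in T$. So $T$ is an axis and contains $Z(X)$. As some element of $X$ inverts $T$, we get $Z(X)=1$.
\end{proof}

Let $H$ be the group generated by $x,y_1,y_2,u,v,c_1,c_2$, with the relations
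\begin{equation}\label{classtwo}
[x,y_1]=[u,v]=c_1,\qquad[x,y_2]=c_2,
\end{equation}
and with all other pairs of generators commuting. It is a central extension of $\Z^5$ by $\langle c_1,c_2\rangle\cong\Z^2$, and so it is torsion-free and nilpotent of class $2$.

\begin{theorem}\label{thm:main}
Let $G$ be either
\begin{itemize}
\item[(a)] the free nilpotent group of rank $n$ and class $n+1$, where $n\geq2$; or
\item[(b)] the group $H$ defined by \eqref{classtwo}.
\end{itemize}
Then the groups $\Aut(G)$, $\Aut(\Aut(G)),\dots$ are pairwise non-isomorphic.
\end{theorem}
\begin{proof}
Put $X=\Aut(G)$, $P=P(X)$ and $W=[\Fit(X),P]$, and note that $W$ is normal in $X$. In each case we find a subgroup $T$ as in Proposition \ref{prop:nilpotent} and show that it meets $W$ non-trivially. Theorem \ref{thm:criterion} then gives the result.

\medskip
(a) We use the notation of (F5), and write $x_1,\dots,x_n$ both for the free generators of $G$ and for their images in $V$. Here $M=A_n=\Hom(V,L_{n+1})$, and $X$ acts on it through $\GL(V)=\GL_n(\Z)$.

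Among the irreducible polynomial $\GL_n(\Q)$-modules of degree $n+1$, the only one isomorphic to $V\otimes\Q$ over $\SL_n(\Q)$ is $(V\otimes\Q)\otimes\det$. It is indexed by the partition $(2,1^{n-1})$. This shape has $n$ standard tableaux, whose major indices are $\binom{n+1}{2}-j$ for $1\leq j\leq n$. Modulo $n+1$ these give each residue exactly once, except that of $\binom{n+1}{2}$. The missing residue is $0$ or $(n+1)/2$, and is not $1$ because $n\geq2$. By (F6), the vectors of $M\otimes\Q$ fixed by $\SL_n(\Q)$ therefore form a line, on which $\GL(V)$ acts by the determinant.

Let $T$ be the intersection of this line with $M$. A generator of any $X$-invariant cyclic subgroup of $M$ is fixed by all squares in $\GL(V)$, and so belongs to $T$ by (F7). Hence $T$ satisfies the hypotheses of Proposition \ref{prop:nilpotent}.

We show next that the image of $W\cap A_1$ has finite index in $\Der_1$. The group $A_1$ is nilpotent and normal in $X$, so $[A_1,P]\leq W$, and the image contains $[\Der_1,P]$. By (F7) the quotient $(\Der_1/[\Der_1,P])\otimes\Q$ is a rational $\SL_n(\Q)$-module. The automorphism
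\[
x_1\mapsto x_2,\qquad x_2\mapsto(x_1x_2)^{-1},\qquad x_i\mapsto x_i\quad(i\geq3)
\]
of $G$ has order $3$, and its image in $\SL_n(\Q)$ is not central. It acts trivially on this quotient, and hence so does $\SL_n(\Q)$, by (F7). On the other hand $\Der_1\otimes\Q$ has no non-zero $\SL_n(\Q)$-fixed vector: its weights have coordinate sum $1$, so none is an integer multiple of $(1,\dots,1)$. By complete reducibility the quotient is zero, as required.

Now regard $L$ as a Lie subring of the tensor algebra of $V$, and write $a\mapsto\bar a$ for the projection of the tensor algebra onto the exterior algebra $\Lambda V$. Define linear maps $\partial_i$, from tensors of positive degree to $\Lambda V$, by $\partial_i(x_j\otimes a)=\delta_{ij}\bar a$. They satisfy
\begin{equation}\label{partial}
\partial_i[a,b]=\partial_i(a)\,\bar b-\partial_i(b)\,\bar a.
\end{equation}
The element $\overline{[x_i,x_j]}=2x_ix_j$ is central in $\Lambda V$, so $\bar a=0$ for $a\in L_j$ with $j\geq3$. The contraction
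\[
\tau\colon M\to\Lambda^nV,\qquad\tau(f)=\sum_{i=1}^n\partial_i(f(x_i))
\]
is $\GL(V)$-equivariant.

Let $b=[x_n,x_1,\dots,x_{n-1}]$, where brackets are left-normed. Define $D\in\Der_1$ and $E\in\Der_{n-1}$ by $D(x_1)=[x_1,x_n]$ and $E(x_n)=b$, each being zero on the remaining generators. The derivation $[D,E]$ is given by
\[
x_n\mapsto[x_n,[x_1,x_n],x_2,\dots,x_{n-1}],\qquad x_1\mapsto[b,x_1],
\]
and is zero on the remaining generators. Put $\Omega=x_nx_1\cdots x_{n-1}\in\Lambda^nV$. By \eqref{partial} we have $\partial_n[x_n,[x_1,x_n]]=-3x_nx_1$ and $\partial_1b=-x_nx_2\cdots x_{n-1}$, and hence
\[
\tau([D,E])=-3\Omega-(-1)^n\Omega-\bar b.
\]
Since $\bar b=2\Omega$ for $n=2$ and $\bar b=0$ for $n\geq3$, this is non-zero.

Choose $\alpha\in W\cap A_1$ with image $mD$ in $\Der_1$, for some $m\neq0$, and choose $\beta\in A_{n-1}$ with image $E$. Then $[\alpha,\beta]$ lies in $W\cap M$, and by (F5) it equals $m[D,E]$. Thus $\tau$ is a non-zero invariant linear form on the $\SL_n(\Q)$-module $(W\cap M)\otimes\Q$. By complete reducibility this module contains a non-zero fixed vector. Therefore $T$ meets $W$ non-trivially.

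\medskip
(b) Put $C=\langle c_1,c_2\rangle$ and $V=H/C$, both written additively. Let $x^*,y_1^*,y_2^*,u^*,v^*$ be the basis dual to the basis $x,y_1,y_2,u,v$ of $V$. The commutator map $V\times V\to C$ is
\[
\omega=(x^*\wedge y_1^*+u^*\wedge v^*)\,c_1+(x^*\wedge y_2^*)\,c_2.
\]
Its radical is zero, so $Z(H)=C=[H,H]$ and $M=\Hom(V,C)$. Each automorphism of $H$ induces a pair $(g,h)\in\GL(V)\times\GL(C)$ compatible with $\omega$, and acts on $M$ by $f\mapsto hfg^{-1}$. The presentation of $H$ shows that every compatible pair arises in this way. In describing a pair we shall list only the basis vectors that it moves.

Let $T=\langle x^*\otimes c_1\rangle$. For a non-zero $\lambda\in\Hom(C,\Q)$ write $\lambda_i=\lambda(c_i)$. The form $\lambda\omega$ has rank $2$ if $\lambda_1=0$. Otherwise it has rank $4$, and its radical is spanned by $\lambda_2y_1-\lambda_1y_2$. It follows that $\langle c_1\rangle$ and $\langle y_1,y_2\rangle$ are $X$-invariant. So is $\ker x^*$, which is the orthogonal of $\langle y_1,y_2\rangle$ with respect to $\omega$. Hence $T$ is $X$-invariant. It is inverted by the pair that changes the signs of $x$, $y_1$ and $y_2$.

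Suppose that $f$ generates an $X$-invariant cyclic subgroup of $M$. Then $f$ is fixed by every element of $X$ acting unipotently on $M$. The four pairs
\[
x\mapsto x+y_1,\qquad x\mapsto x+y_2,\qquad u\mapsto u+v,\qquad v\mapsto v+u
\]
show that $f$ vanishes on $y_1,y_2,v$ and $u$. The pair given by $y_2\mapsto y_2+y_1$ and $c_2\mapsto c_2+c_1$ then shows that $f(x)\in\langle c_1\rangle$. So $f\in T$, and $T$ satisfies the hypotheses of Proposition \ref{prop:nilpotent}.

Finally, let $\rho$ be the automorphism of $H$ that sends $u$ to $v$ and $v$ to $(uv)^{-1}$, and fixes the other generators. It has order $3$. On the span of $u^*\otimes c_1$ and $v^*\otimes c_1$ it satisfies $\rho^2+\rho+1=0$, and hence $(\rho-1)(\rho^2-1)=3$. Since $M\leq\Fit(X)$, this gives $3u^*\otimes c_1\in W$. The map $g$ given by $x\mapsto x+u$ and $v\mapsto v-y_1$ preserves $\omega$, and $u^*g=u^*+x^*$. As $W$ is normal in $X$, we conclude that $3x^*\otimes c_1\in W$.
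\end{proof}

\begin{remark}
Earlier work on Baumslag's question concerns free nilpotent groups and points in the positive direction; we know of no earlier counterexample. Dyer and Formanek \cite{DF} showed that the sequence becomes constant for free nilpotent groups of class $2$. Kassabov \cite{Kassabov} studied arbitrary class by embedding the terms as lattices in Lie groups. The abstract of his thesis announces that the tower of a free nilpotent group stabilizes after finitely many steps. By Theorem \ref{thm:main}(a), this cannot hold when the class exceeds the rank by one. We have not been able to check which ranks and classes are covered by the theorems in the body of that thesis. Nothing above depends on it, and the group in Theorem \ref{thm:main}(b) is not free nilpotent.

Several ingredients are classical. Lemma \ref{lemma:largest} is arranged after \cite{GG}, but for groups $\tilde N$ is a stability group in the sense of Kaloujnine \cite{Kaloujnine}, and its description by derivations is standard. The square root \eqref{root} is familiar from the tower of the infinite dihedral group; see \cite{Hulse} for towers of polycyclic groups. Invariants of $\SL_n$ in $\Hom(V,L_c)$ were used by Formanek \cite{Formanek} to study the centre of the automorphism group of a free nilpotent group. The map $\tau$ is an alternating variant of Morita's trace \cite{Morita}.
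\end{remark}

The groups in Theorem \ref{thm:main} realize every nilpotency class greater than one, so that we have:

\begin{corollary}\label{cor:main}
For each $c\geq2$ there is a finitely generated torsion-free nilpotent group $G$ of class exactly $c$ such that no two of the groups $\Aut(G)$, $\Aut(\Aut(G)),\dots$ are isomorphic. In particular, Baumslag's question has a negative answer.
\end{corollary}

\begin{examples}
The smallest of our counterexamples is the free nilpotent group $G$ of rank $2$ and class $3$, which has Hirsch length $5$. The axis of $\Aut(G)$ is generated by the inner automorphism $z$ induced by $[x_1,x_2]$. Its square root in $\Aut(\Aut(G))$ fixes the automorphisms of determinant $1$ and multiplies those of determinant $-1$ on the left by $z$. Condition \eqref{meet} can be seen directly here. If $I$ is the group of inner automorphisms and $\rho$ is the automorphism of order $3$ used in the proof of part (a), then the image of $[I,\langle\rho\rangle]$ in $V$ has index $3$. Hence $z^3$ is a commutator of two elements of $[I,\langle\rho\rangle]$.

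The infinite dihedral group $D_\infty$ shows that \eqref{meet} cannot be omitted from Theorem \ref{thm:criterion}. It satisfies all the other hypotheses, and its tower is strictly increasing by Lemma \ref{lemma:axis}. However $P(D_\infty)=1$, and $\Aut(D_\infty)\cong D_\infty$.
\end{examples}

\end{document}
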